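# Full Abstraction for Strong Call-by-Value

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong call-by-value evaluation goes under abstractions. Accattoli, Guerrieri and Leberle proved that multi types are adequate for it: the types of a term tell whether it has a normal form. This paper goes from adequacy to full abstraction.

We map multi types into a sequential variant of Park's domain, built from computable finite lattices. A term is below another in the strong contextual preorder exactly when each of its types is dominated by a type of the other, and domination between types is decidable. The resulting semantics is compositional, for an application that is defined on the domain with no reference to terms.

As a consequence, the weak and the strong contextual preorders of call-by-value coincide on normalizing terms.

## I. Introduction

A semantics is *adequate* if it tells which programs terminate. It is *fully abstract* if it also tells which programs can replace one another in every context. This paper gives a fully abstract semantics for Strong Call-by-Value (Strong CbV), where terminating means having a normal form, also under abstractions.

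### A. From Adequacy to Full Abstraction

*Call-by-Name.* Observing normal forms is Morris's original notion of contextual equivalence [15]. In call-by-name it has a fully abstract filter model, due to Coppo, Dezani-Ciancaglini and Zacchi [7]. Breuvart, Manzonetto and Ruoppolo characterize the relational graph models that are fully abstract for it [6].

*Weak Call-by-Value.* When evaluation stops at abstractions, Egidi, Honsell and Ronchi Della Rocca obtain full abstraction by collapsing a Scott model [10]. Laird obtains it directly, in a category of sequential functions [14].

*Strong Call-by-Value.* Accattoli, Guerrieri and Leberle [1, 2] study the strong case in the value substitution calculus [4], aiming at a theory comparable to that of call-by-name. They characterize normalization by Ehrhard's multi types [11], and they adapt de Carvalho's bounds on evaluation lengths [8]. Multi types record costs, and so they separate terms that no context separates [3]. Approximation theories for CbV are developed in [5, 13]. To our knowledge, no fully abstract semantics was known for Strong CbV.

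### B. Observing Normal Forms in a Sequential Domain

*Two Subtleties.* Laird's method does not transfer directly.

- *Subtlety 1, projections destroy normal forms.* The method approximates a term by its finite projections. Every such projection of the identity contains a divergent subterm. One therefore needs a compact element $\alpha$ meaning "has a normal form".
- *Subtlety 2, the natural domain is not adequate.* A free variable maps normalizing arguments to normalizing results, which suggests $\alpha=(\alpha\mapsto\alpha)$. This is Park's equation [16]. It puts the looping term $(\lambda x.xx)(\lambda x.xx)$ above $\alpha$.

We keep the order of Park's domain and change its application. In a normalizing application, values cross the boundary between function and argument a bounded number of times. We place on that boundary a coercion that spends part of a finite budget at each deep crossing. Thus a monotone function counts crossings, although the calculus has no state.

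*Contributions of This Paper.* We construct a lattice $P$, and a denotation $\|t\|\in P$ determined by the multi types of $t$. We prove:

- *Composition* (Thm. VII.1): $\|tu\|=\|t\|\bullet\|u\|$, for an explicit monotone operation $\bullet$ on $P$.
- *Full abstraction* (Thm. VII.2): the strong contextual preorder is the order of $P$. Equivalently, it is inclusion of relational semantics up to a decidable preorder on types.
- *Conservativity* (Thm. VII.3): the weak and strong preorders agree whenever the larger term is normalizing.

The model is the ordered applicative structure $(P,\bullet)$. We do not claim that $\bullet$ is continuous.

*Borrowed Tools.* The definability argument is Laird's, presented with a logical relation in the style of Sieber [17]. Our generic constant simplifies the accumulators of Grégoire and Leroy [12]. The reducibility sets of Appendix A follow the distinction between normalizing and persistently normalizing terms [7]. Our stamps are a variant of Hyland–Wadsworth labels [19]. The new ingredient is the counting argument of Sect. VI.

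*Proofs.* The appendices contain all the proofs, section by section.

## II. Value Substitution Calculus and Multi Types

The value substitution calculus (VSC) has terms $t,u,s::=x\mid\lambda x.t\mid tu\mid t[x{\leftarrow}u]$ and substitution contexts $L::=\langle\cdot\rangle\mid L[x{\leftarrow}t]$. Its rules apply in every context:
$$L\langle\lambda x.t\rangle u\to L\langle t[x{\leftarrow}u]\rangle\qquad\qquad t[x{\leftarrow}L\langle\lambda y.u\rangle]\to L\langle t\{x{\leftarrow}\lambda y.u\}\rangle .$$
A term is *normalizing* if it reduces to a normal form. The size $|t|$ counts applications and abstractions. We write $\mathsf I=\lambda x.x$ and $\delta=\lambda x.xx$.

*Contextual Preorders.* We write $t\precsim_s u$ if, for every context $C$, the term $C\langle u\rangle$ is normalizing whenever $C\langle t\rangle$ is. The weak preorder $\precsim_w$ is defined likewise with closing contexts, observing termination of evaluation outside abstractions.

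*Multi Types.* Linear types are $A::=\mathsf G\mid M\multimap N$. Multi types $M,N$ are finite multisets of linear types, and $\mathbf 0$ is the empty one. In the third rule below, $v$ is a variable or an abstraction, and there may be no premises.
$$\frac{}{x:[A]\vdash x:A}\qquad\frac{\Gamma,x:M\vdash t:N}{\Gamma\vdash\lambda x.t:M\multimap N}\qquad\frac{(\Gamma_i\vdash v:A_i)_i}{\biguplus_i\Gamma_i\vdash v:[A_i]_i}$$
$$\frac{\Gamma\vdash t:[M\multimap N]\quad\Delta\vdash u:M}{\Gamma\uplus\Delta\vdash tu:N}\qquad\frac{\Gamma,x:M\vdash t:N\quad\Delta\vdash u:M}{\Gamma\uplus\Delta\vdash t[x{\leftarrow}u]:N}$$
For closed $t$, the *relational semantics* $[\![t]\!]$ is the set of its multi types.

The type $\mathsf G$ is both *left* and *right*. An arrow $M\multimap N$ is left if $M$ is right and $N$ is left. It is right if $M$ is left and $N$ is right. A multi type is left if all its members are left. It is right if it is non-empty and all its members are right.

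**Theorem II.1** (Accattoli, Guerrieri and Leberle [1]).
1. *The normal forms are the terms $f$ given by $i::=x\mid if\mid i[x{\leftarrow}i']$ and $f::=i\mid\lambda x.f\mid f[x{\leftarrow}i]$. The terms $i$ are called inert.*
2. *Reduction and expansion preserve multi judgments. A step at the root strictly decreases the size of a derivation (its number of rules other than the third).*
3. *A term $t$ is normalizing if and only if $\Gamma\vdash t:M$ for some right $M$ and some $\Gamma$ made of left types.*

To compare $t$ and $u$, fix a non-empty list $\vec x$ containing their free variables. Put $\hat t=\lambda\vec x.t$ and $\hat u=\lambda\vec x.u$.

**Lemma II.2** (Applicative contexts). *$t\precsim_s u$ if and only if, for every closed abstraction $F$, the term $F\hat u$ is normalizing whenever $F\hat t$ is.*

## III. Normalization as Convergence

We turn strong evaluation into weak evaluation of closed terms. The *checking calculus* adds to the VSC a generic constant $\nu$, a hole $\Box$, and a construct $\mathsf{chk}\,s$. Its values $v,w$ are $\nu$, $\Box$ and the closed abstractions. The rules below apply in the contexts $E::=\langle\cdot\rangle\mid Es\mid vE\mid s[x{\leftarrow}E]\mid\mathsf{chk}\,E$.
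$$(\lambda x.s)w\to s\{x{\leftarrow}w\}\qquad s[x{\leftarrow}w]\to s\{x{\leftarrow}w\}\qquad \nu w\to\nu[x{\leftarrow}\mathsf{chk}\,w]$$
$$\mathsf{chk}\,\lambda x.s\to\mathsf{chk}\,s\{x{\leftarrow}\nu\}\qquad\qquad\mathsf{chk}\,\nu\to\nu$$
Evaluation is deterministic. It is *stuck* on $\Box w$ and on $\mathsf{chk}\,\Box$. We write $s{\Downarrow}$ if $s$ reaches a value.

Typing is extended as follows. The constant $\nu$ has every left multi type, and $\Box$ has only $\mathbf 0$. If $s$ has a right multi type, then $\mathsf{chk}\,s$ has every left multi type.

A term without $\mathsf{chk}$ can be read as a VSC term with free variables $\nu$ and $\Box$. The words *normal* and *normalizing* always refer to this reading. A term is *pure* if it contains none of $\nu$, $\Box$, $\mathsf{chk}$.

**Lemma III.1** (Convergence is typability). *Evaluation preserves the types of a closed term in both directions, and $s{\Downarrow}$ if and only if $s$ is typable. Hence a VSC term $t$ is normalizing if and only if $\mathsf{chk}\,t^\nu{\Downarrow}$, where $t^\nu$ has $\nu$ in place of every free variable.*

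Let $v$ be a closed abstraction without $\Box$ and $\mathsf{chk}$. An *approximant* of $v$ is a normal form obtained from a VSC reduct of $v$ by replacing some abstractions with $\Box$.

**Lemma III.2** (Approximation). *The types of $v$ are exactly the types of its approximants.*

Coercions of finite depth force termination. Put $r_0=\nu$ and $r_{k+1}=\lambda v.\lambda z.\,r_k(v(r_kz))$.

**Lemma III.3** (Termination at finite depth). *If $c$ and $b$ are normal values without $\Box$, then $c(r_kb){\Downarrow}$ for every $k$.*

## IV. A Sequential Park Domain

*Sequential Domains.* A *domain* is a directed-complete partial order with a ternary relation $R$ that contains the diagonal and is closed under directed suprema. *Morphisms* are the continuous maps that preserve $R$. Products are componentwise. The exponential is the set of morphisms, ordered pointwise, in which three maps are related if they send related triples to related triples.

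The *lifting* of a domain adds a least element, "undefined". A triple $(x,y,z)$ of the lifting is related if two conditions hold:

- $z$ is defined exactly when both $x$ and $y$ are;
- if $z$ is defined, then $R(x,y,z)$.

We write $[A\rightharpoonup B]$ for the domain of morphisms from $A$ to the lifting of $B$. A statement $e\sqsubseteq X$ includes that $X$ is defined.

*The Domain $P$.* Let $D_0=[1\rightharpoonup1]=\{\bot,\alpha\}$ and $D_{k+1}=[D_k\rightharpoonup D_k]$. Embed $D_0$ in $D_1$ as follows: $\bot$ goes to the nowhere defined map, and $\alpha$ goes to the map defined only on $\alpha$, with value $\alpha$. This induces embeddings $D_k\subseteq D_{k+1}$. Let $P$ be the bilimit, with projections $p_k:P\to D_k$.

**Proposition IV.1** (Properties of $P$).
1. *The $D_k$ are finite lattices, computable from $k$. The domain $P$ is an algebraic lattice whose compact elements are those of $\bigcup_kD_k$.*
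2. *$P\cong[P\rightharpoonup P]$. We write $x\cdot y$ for the resulting partial application.*
3. *For compact $e,e'$, there is a compact element $(e\mapsto e')$ that sends every $x\sqsupseteq e$ to $e'$ and is undefined elsewhere.*
4. *$\alpha=(\alpha\mapsto\alpha)$. Hence $\alpha\sqsubseteq x$ if and only if $\alpha\sqsubseteq x\cdot\alpha$.*

The least element $\bot$ of $P$ is the nowhere defined map. The greatest element satisfies $\top\cdot x=\top$.

*Park's Interpretation.* Let $\mathcal P_{\gamma,o}(s)$ be the standard CbV interpretation of $s$ in $P$, with $\nu$ read as $\gamma$ and $\Box$ as $o$. It may be undefined. We abbreviate $\mathcal P_{\alpha,\bot}$ to $\mathcal P$, and set $\mathcal P(\mathsf{chk}\,s)=\alpha\cdot\mathcal P(s)$.

*Types as Elements.* Every type denotes a compact element:
$$\overline{\mathsf G}=\alpha\qquad\overline{M\multimap N}=(\overline M\mapsto\overline N)\qquad\overline{[A_1,\dots,A_n]}=\overline{A_1}\sqcup\dots\sqcup\overline{A_n}.$$
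We say that $N$ *dominates* $M$, written $M\preceq N$, if $\overline M\sqsubseteq\overline N$. This is decidable, by computing in a large enough $D_k$. The joins are those of $P$, and in general they are not pointwise.

**Lemma IV.2** (Soundness).
1. *$\mathcal P_{\gamma,o}$ is monotone in $\gamma,o$ and invariant under VSC steps. Moreover, $\mathcal P$ is invariant under evaluation.*
2. *If the closed term $s$ has type $M$, then $\overline M\sqsubseteq\mathcal P(s)$.*
3. *If $\mathcal P(s)$ is defined and the evaluation of $s$ is finite, then $s{\Downarrow}$. The evaluation is finite whenever $s\{\Box{\leftarrow}\nu\}{\Downarrow}$.*

**Definition IV.3** (Denotation). For a closed pure term $t$, let
$$\|t\|=\bigsqcup\{\overline M\mid M\in[\![t]\!]\},$$
which is undefined if $t$ has no type.

This supremum is directed. Indeed, a typable $t$ evaluates to an abstraction, and the types of an abstraction are closed under $\uplus$. By soundness, $\|t\|\sqsubseteq\mathcal P(t)$ whenever $\|t\|$ is defined.

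## V. Definable Tests

Consider the simply typed CbV calculus with unit, products, functions, and a divergent term at each type. Interpret $A\to B$ as $[A\rightharpoonup B]$. Then $D_k$ interprets the type $\tau_k$, where $\tau_0=1\to1$ and $\tau_{k+1}=\tau_k\to\tau_k$.

**Lemma V.1** (Definability, after Laird [14]). *Every element of every simple type is denoted by a closed term.*

For a morphism $V:P\to P$, define $\Phi(V):P\to P$ by $(\Phi(V)x)\cdot z=V(x\cdot Vz)$. We use two families of truncations:
$$\pi_0x=\bot,\quad\pi_{k+1}=\Phi(\pi_k)\qquad\qquad U_0x=\top,\quad U_{k+1}=\Phi(U_k).$$
The $\pi_k$ are idempotent and increase with $k$. Their supremum $\pi_\infty$ is idempotent and satisfies $\pi_\infty=\Phi(\pi_\infty)$. Also $x\sqsubseteq U_kx$, and $U_k\bot=\bot$ for $k\ge1$.

**Proposition V.2** (Tests). *For all $k$ and $e\in D_k$ there is a closed abstraction $T_e$, without $\mathsf{chk}$, with the following properties.*
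1. *For every $x\in P$ and $K\ge1$:*
   - *$\mathcal P(T_e)\cdot x$ is defined if and only if $e\sqsubseteq x$;*
   - *$\mathcal P_{U_{K+1}\alpha,\bot}(T_e)\cdot x$ is defined if and only if $e\sqsubseteq U_{k+K}x$;*
   - *$\mathcal P_{\bot,\bot}(T_e)\cdot x$ is defined if and only if $e\sqsubseteq\pi_kx$.*
2. *For every normal value $a$, we have $(T_ea)\{\Box{\leftarrow}\nu\}{\Downarrow}$, and $\lambda h.T_e(ah)$ is normalizing.*

**Corollary V.3** (Tests read denotations). *Let $v$ be a closed pure abstraction and $e\in D_k$.*
1. *$T_ev{\Downarrow}$ if and only if $e\sqsubseteq\|v\|$. Likewise, $T_e\{\nu{\leftarrow}\Box\}\,v{\Downarrow}$ if and only if $e\sqsubseteq\pi_k\|v\|$.*
2. *$\|v\|$ is the supremum of $\mathcal P(a)$ over the approximants $a$ of $v$. In particular, $\|v\|=\mathcal P(v)$ if $v$ is normal.*
3. *Adequacy: a closed pure term $t$ is normalizing if and only if $\alpha\sqsubseteq\|t\|$.*

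## VI. Counting Crossings

It remains to recover $\|tu\|$ from $\|t\|$ and $\|u\|$.

*Key Example.* The term $\delta'=\lambda x.\lambda y.xx$ is normal. Hence $\alpha\sqsubseteq\|\delta'\|$, and so $\alpha\sqsubseteq\|\delta'\|\cdot\|\delta'\|$. Yet $\delta'\delta'$ reduces to $\lambda y.\delta'\delta'$ and has no normal form. No weak test on the result detects this, because the result accepts any number of arguments. The test has to sit between the function and its argument.

*Lossy Coercions.* Let $O=\pi_\infty\top$, so that $O\cdot z=O$ for all $z$. Write $x\cdot z^q$ for $x$ applied to $q$ copies of $z$. Fix $n,d\ge1$ and put $H=(n+2)d$. Define morphisms $W_j:P\to P$ by downward induction. For $j\ge H$ let $W_jx=\bot$. For $j<H$ let
$$(W_jx)\cdot z=\begin{cases}W_{j+1}(x\cdot W_{j+1}z)&\text{if }j<n\text{ or }x\cdot O^{d+1}\text{ is defined,}\\ \text{undefined}&\text{otherwise.}\end{cases}$$
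We write $W^{n,d}$ for $W_0$. From depth $n$ on, each call looks $d$ calls ahead. The look-aheads of nested coercions add up, until they exceed the budget $H$.

**Lemma VI.1** (Many crossings). *We have $W_j\pi_\infty=W_j=\pi_\infty W_j$. If at least $n+3$ of $j_1,\dots,j_m$ are $\ge n$, then $W_{j_1}\cdots W_{j_m}x=\bot$ for every $x$.*

**Lemma VI.2** (Few crossings). *Let $n<K\le d$, $m\le n$, $j_1,\dots,j_m<n$ and $p,q\le K$. Then $\alpha\sqsubseteq U_pW_{j_1}\cdots W_{j_m}U_q\alpha$.*

*Stamps.* To follow crossings during evaluation, we label $\nu$ and $\mathsf{chk}$ with natural numbers and add *stamps* $\langle j\rangle s$. A stamped value is a value, and $\langle j\rangle E$ is an evaluation context. For a possibly empty stack $\sigma=\langle j_1\rangle\cdots\langle j_m\rangle$, put
$$\sigma^+=\langle j_1{+}1\rangle\cdots\langle j_m{+}1\rangle\qquad\qquad\sigma^-=\langle j_m{+}1\rangle\cdots\langle j_1{+}1\rangle .$$
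The stamped rules are $s[x{\leftarrow}w]\to s\{x{\leftarrow}w\}$ and
$$\begin{aligned}(\sigma\,\lambda x.s)\,w&\to\sigma^+\,s\{x{\leftarrow}\sigma^-w\}\\ (\sigma\,\nu_i)\,w&\to\sigma^+\big(\nu_{i+1}[x{\leftarrow}\mathsf{chk}_{i+1}\,\sigma^-w]\big)\\ \mathsf{chk}_i\,\sigma\,\lambda x.s&\to\mathsf{chk}_{i+1}\,\sigma^+\,s\{x{\leftarrow}\sigma^-\nu_{i+1}\}\\ \mathsf{chk}_i\,\sigma\,\nu_{i'}&\to\nu_0 .\end{aligned}$$
The first three displayed rules are *calls*, and the fourth is a *leaf*. The labels of a call are those of $\sigma$, together with $i$ when it occurs. Erasing stamps and labels gives back the evaluation of Sect. III, step for step.

For the rest of this section, $c=\lambda h.f$ and $b$ are normal values. The *stamped run* of $cb$ is the evaluation of $f\{h{\leftarrow}\langle0\rangle b\}$, with every $\nu$ labelled $0$.

**Lemma VI.3** (Deep calls cross often). *Let $B=|c|+|b|$ and $\ell=n+(n+3)B$. If a call of the stamped run has a label $\ge\ell$, then at least $n+3$ stamps of its stack have labels $\ge n$.*

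*Correctness and Completeness.* Write $\mathcal P^K_o$ for $\mathcal P_{U_K\alpha,o}$.

**Theorem VI.4** (Correctness of counting). *Fix $n\ge1$ and $o\in P$. Suppose that for arbitrarily large $K$ there is a $d$ such that $\mathcal P^K_o(c)\cdot W^{n,d}\mathcal P^K_o(b)$ is defined. Then the evaluation of $cb$ is finite. If $o=\bot$, then $cb{\Downarrow}$.*

**Theorem VI.5** (Completeness of counting). *If $cb{\Downarrow}$, then there is $n\ge1$ such that $\mathcal P^K_\bot(c)\cdot W^{n,d}\mathcal P^K_\bot(b)$ is defined whenever $n<K\le d$.*

## VII. Composition and Full Abstraction

For $x,y\in P$, let $x\bullet y$ be the supremum of the compact elements $e$ such that

- (a) $e\sqsubseteq x\cdot y$, and
- (b) for some $n\ge1$ and all large enough $d$, $\ e\sqsubseteq U_d(x\cdot W^{n,d}y)$.

It is undefined if there is no such $e$, or if $x$ or $y$ is undefined. This operation is monotone.

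**Theorem VII.1** (Composition). *For all closed pure terms, $\|tu\|=\|t\|\bullet\|u\|$.*

**Theorem VII.2** (Full abstraction). *For all VSC terms $t$ and $u$, the following are equivalent:*
1. *$t\precsim_s u$;*
2. *$\|\hat t\|\sqsubseteq\|\hat u\|$;*
3. *for every $M\in[\![\hat t]\!]$ there is $N\in[\![\hat u]\!]$ with $M\preceq N$.*

On normal forms, $\precsim_s$ is therefore the order induced by $\mathcal P$. For instance, $\mathsf I$ is equivalent to $\lambda x.\lambda y.xy$, and $(xy)(xy)$ is equivalent to $(zz)[z{\leftarrow}xy]$. The relational semantics separates both pairs.

*Weak vs Strong.* The counting test sees its argument only through $\pi_\infty$, which weak contexts determine. This relates the two preorders.

**Theorem VII.3** (Conservativity). *If $t\precsim_s u$, then $t\precsim_w u$. The converse holds if $u$ is normalizing. Hence weak and strong contextual equivalence coincide on normalizing terms.*

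The hypothesis on $u$ cannot be dropped. The term $\delta'\delta'$ is a greatest element for $\precsim_w$ (see [9]), but $\mathsf I\not\precsim_s\delta'\delta'$.

## Appendix A. Proofs of Sections II and III

*Proof of Lemma II.2.* One direction holds because $F(\lambda\vec x.\langle\cdot\rangle)$ is a context.

Conversely, given $C$, let $F=\lambda h.\lambda\vec y.C\langle h\vec x\rangle$, where $h$ is fresh and $\vec y$ lists the other free variables. Then $F\hat t$ reduces to $\lambda\vec y.C\langle\hat t\vec x\rangle$. By the typing rules, $(\lambda x.s)x$ and $s$ have the same multi judgments, and this property is preserved by contexts. So $F\hat t$ and $\lambda\vec y.C\langle t\rangle$ have the same types. By Thm. II.1, $F\hat t$ is normalizing exactly when $C\langle t\rangle$ is. The same holds for $u$. ∎

*Proof of Lemma III.1.* Substitution and anti-substitution work as in [1]. A derivation for $s\{x{\leftarrow}w\}$ is a derivation for $s$ in which the axioms for $x$ are replaced by derivations for $w$. This handles the first two rules. For the others:

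- Each of $\nu w$ and $\nu[x{\leftarrow}\mathsf{chk}\,w]$ has type $M$ exactly when $M$ is left and $w$ has a right type.
- Both $\mathsf{chk}\,\nu$ and $\nu$ have exactly the left types, since $\nu:[\mathsf G]$.
- The term $\lambda x.s$ has a right type exactly when $x:M\vdash s:N$ for some left $M$ and right $N$. This says that $s\{x{\leftarrow}\nu\}$ has a right type.

Values have type $\mathbf 0$, so convergent terms are typable. Conversely, give weight $3$ to the rules for abstraction and application, weight $1$ to those for explicit substitution and $\mathsf{chk}$, and weight $0$ to the others. Every step decreases the weight of a derivation. Stuck terms are not typable. So typable terms converge.

The last claim follows from Thm. II.1.3. ∎

*Proof of Lemma III.2.* A derivation for an approximant gives one for the corresponding reduct of $v$, by typing the replaced abstractions with $\mathbf 0$. Expansion then gives one for $v$.

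Conversely, let $v$ have type $M$. Among all derivations of $M$ for reducts of $v$, take one of least size, for a reduct $v'$. Call a subterm occurrence *typed* if it is the subject of some judgment in this derivation. No redex is typed, since contracting it would shrink each of its subderivations.

Every untyped occurrence lies in an abstraction whose body is untyped. Replace the outermost such abstractions by $\Box$. They were only given type $\mathbf 0$, so the result has type $M$. It is normal, since the replacement creates no redex. ∎

*Proof of Lemma III.3.* In this proof values contain no $\Box$. Let $\mathcal N=\{v\mid\mathsf{chk}\,v{\Downarrow}\}$. For sets of values $X,Y$, let $X\Rightarrow Y$ be the set of $v$ such that $vw$ evaluates into $Y$ for all $w\in X$.

Call $X$ *saturated* if $\nu\in X\subseteq\mathcal N$. If $X$ and $Y$ are saturated, so is $X\Rightarrow Y$. Indeed, $\nu w$ evaluates to $\nu$ for $w\in\mathcal N$. And if $\lambda x.s\in X\Rightarrow Y$, then $s\{x{\leftarrow}\nu\}$ evaluates into $\mathcal N$. So the following sets are saturated:
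$$X_0=\mathcal N\qquad Y_0=\mathcal N\Rightarrow\{\nu\}\qquad X_{k+1}=Y_k\Rightarrow X_k\qquad Y_{k+1}=X_k\Rightarrow Y_k .$$

We show $Y_j\subseteq X_k$ by induction on $j+k$. If $j=0$ or $k=0$, this follows from saturation. Otherwise use $Y_{k-1}\subseteq X_{j-1}$ and $Y_{j-1}\subseteq X_{k-1}$.

Put $\mathcal X=\bigcap_kX_k$ and $\mathcal Y=\bigcup_kY_k$. Then
$$\mathcal Y\subseteq\mathcal X,\qquad\mathcal Y\subseteq(\mathcal X\Rightarrow\mathcal Y),\qquad(\mathcal Y\Rightarrow\mathcal X)\subseteq\mathcal X .$$
Substitute elements of $\mathcal Y$ for the free variables of a normal form. By these inclusions and induction on the grammar of Thm. II.1, inert terms evaluate into $\mathcal Y$ and normal forms evaluate into $\mathcal X$. Thus $b,c\in\mathcal X$.

Finally, $r_k\in X_k\Rightarrow Y_k$ by induction on $k$, and $c\in Y_k\Rightarrow X_k$. ∎

## Appendix B. Proofs of Section IV

*Proof of Proposition IV.1.* Evaluation and currying preserve $R$ by the definition of the exponential. Constant maps preserve $R$ because it contains the diagonal.

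Strict extension to the lifting also preserves $R$. A related triple that is not entirely defined is undefined in its third component and in one of the others. Its image has the same shape, and every triple of that shape is related. So domains form a cartesian closed category with a strong lifting monad, and CbV terms denote morphisms.

The embedding of $D_0$ in $D_1$ is denoted by $\lambda b.\lambda z.(b();z();\alpha)$, and its projection by $\lambda f.\lambda y.f\alpha()$. The usual bilimit construction [18], with $R$ taken componentwise, gives $P\cong[P\rightharpoonup P]$. The isomorphism preserves $R$ in both directions because $R$ is closed under directed suprema. For $e\in D_k$ and $f\in D_{k+1}$ it satisfies
$$(p_{k+1}x)(e)=p_k(x\cdot e)\qquad\text{and}\qquad f\cdot x=f(p_kx).$$

By induction, $D_k$ has a greatest element and a binary meet that is a morphism. On $D_{k+1}$, the meet evaluates both functions and takes the meet of the results. So $D_k$ is a finite lattice, which can be computed by enumeration. Embeddings preserve joins. This gives points 1 and 2.

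For $e\in D_k$, the test "$e\sqsubseteq x$" belongs to $[D_k\rightharpoonup1]$. This is clear for $k=0$. For $e\in D_{k+1}$, it is the finite conjunction of the tests $e(z)\sqsubseteq x(z)$, over the $z\in D_k$ on which $e$ is defined. Point 3 follows. Point 4 restates the choice of the embedding. ∎

*Proof of Lemma IV.2.* (1) VSC steps are valid for the lifting monad. The rules for $\nu$ and $\mathsf{chk}$ are valid by Prop. IV.1.4.

(2) By induction on types, using $\alpha=(\alpha\mapsto\alpha)$, left types denote elements below $\alpha$ and right types denote elements above $\alpha$. This covers the rules for $\nu$ and $\mathsf{chk}$. Now an induction on a derivation of $\Gamma\vdash s:M$ shows $\overline M\sqsubseteq\mathcal P(s)$ in every environment above $\overline\Gamma$. The cases of abstraction and application use that $(e\mapsto e')\sqsubseteq x$ if and only if $e'\sqsubseteq x\cdot e$.

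(3) Stuck terms have an undefined interpretation, so $s$ does not reach one. Each step of $s$ is matched by a step of $s\{\Box{\leftarrow}\nu\}$. ∎

## Appendix C. Proofs of Section V

*Proof of Lemma V.1.* Write $A\lhd B$ if $A$ is a retract of $B$ by total definable maps. This relation is transitive, and it is preserved by $\times$ and $\to$. Let $\Sigma=1\to1$ and $Q_m=\Sigma^m\to1$.

An element of $Q_m$ is monotone and preserves binary meets. So it is either $\bot$ or the map $\wedge_S$ that forces the thunks with indices in some $S\subseteq\{1,\dots,m\}$. All of these are definable. It is therefore enough to show that every type is a definable retract of a product of types $Q_m$.

We first show
$$(Q_m\times X\to1)\ \lhd\ (X\to1)^{2^m}\times(\Sigma\times X\to1).\tag{$*$}$$
Send $F$ to the maps $F_S(x)=F(\wedge_S,x)$ and $G(b,x)=F(\lambda y.b(),x)$. For the inverse, define by downward induction on $S$
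$$J_S(f,x)=F_S(x);\,f(y_1,\dots,y_m).$$
Here $y_i$ is the convergent thunk if $i\in S$, and the thunk of $J_{S\cup\{i\}}(f,x)$ otherwise.

Then $J_S(\bot,x)$ is undefined. If $S\subseteq S'$, then $J_S(\wedge_{S'},x)=F_{S'}(x)$, by downward induction and because $F_{S'}\sqsubseteq F_S$. It follows that
$$F(f,x)=G(\lambda y.J_\emptyset(f,x),x).$$
Indeed, if $F(\bot,x)$ is defined, both sides are defined. Otherwise $J_\emptyset(f,x)=F(f,x)$. In that case $G(\cdot,x)$ is undefined on the divergent thunk, and it is defined on the convergent thunk whenever $F(f,x)$ is. This proves $(*)$.

Now argue by induction on types. Unit and products are immediate. For $A\to B$ we may assume that $A=\prod_iQ_{m_i}$ and $B=\prod_jQ_{n_j}$. Separating convergence from the components of the result gives
$$(A\to B)\lhd(A\to1)\times\textstyle\prod_j(A\times\Sigma^{n_j}\to1).$$
Each use of $(*)$ removes one factor of $A$ from a domain. When none is left, only types $Q_m$ remain. ∎

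*Proof of Proposition V.2.* Translate typed terms to untyped ones. The unit value becomes $\Box$, and divergence becomes $\Box\Box$. A pair of values becomes $\lambda p.pvw$, and projections apply a pair to $\lambda x.\lambda y.x$ or to $\lambda x.\lambda y.y$. Let $g_e$ translate a closed term of type $\tau_k\to1$ that denotes the test "$e\sqsubseteq x$". Put
$$\begin{aligned}\mathsf{out}_0&=\lambda v.\lambda z.\nu v&\mathsf{in}_0&=\lambda b.\lambda z.(\nu\nu z)[y{\leftarrow}bz]\\ \mathsf{out}_{j+1}&=\lambda v.\lambda y.\mathsf{out}_j(v(\mathsf{in}_jy))\qquad&\mathsf{in}_{j+1}&=\lambda f.\lambda x.\mathsf{in}_j(f(\mathsf{out}_jx))\end{aligned}$$
and $T_e=\lambda v.g_e(\mathsf{out}_kv)$.

(1) Define a logical relation $\sim$ between the simple types and $P$.

- At type $1$, everything is related.
- At a product, both projections are defined and related.
- At an arrow, $f\sim y$ if on related arguments both are undefined, or both are defined with related results.

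By induction on typed terms, each one is related to its translation, with $\Box$ read as $\bot$.

Let $(\gamma,V)$ be one of $(\alpha,\mathrm{id})$, $(U_{K+1}\alpha,U_K)$ and $(\bot,\pi_0)$. In each case:

- $\gamma\cdot x$ is defined if and only if $\alpha\sqsubseteq Vx$;
- the map $z\mapsto\gamma\cdot\gamma\cdot z$ is $V\alpha$;
- $V\bot=\bot$.

Put $V_j=\Phi^j(V)$ and interpret terms by $\mathcal P_{\gamma,\bot}$. We claim that, at type $\tau_j$,
$$p_j(V_jx)\sim\mathsf{out}_j\cdot x,\qquad\text{and}\qquad e'\sim y\ \text{ implies }\ \mathsf{in}_j\cdot y=V_je'.$$
For $j=0$ this is given by the three facts above.

For the inductive step, let $e'\sim y$ at $\tau_j$. Then $\mathsf{out}_{j+1}\cdot x\cdot y=\mathsf{out}_j\cdot(x\cdot V_je')$. This is defined exactly when
$$p_j(V_j(x\cdot V_je'))=(p_{j+1}V_{j+1}x)(e')$$
is, and then the two are related. Next, if $f\sim y$ at $\tau_{j+1}$, then
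$$\mathsf{in}_{j+1}\cdot y\cdot x=V_j(f(p_jV_jx))=(V_{j+1}f)\cdot x .$$
This proves the claim. Hence $T_e\cdot x$ is defined exactly when $e\sqsubseteq p_k(V_kx)$, that is, when $e\sqsubseteq V_kx$.

(2) Replace $\Box$ by $\nu$ and use the sets of Appendix A. Interpret $1$ by $\mathcal N$ and $\to$ by $\Rightarrow$. Interpret a product by the values of $\mathcal N$ whose projections evaluate into the two factors. These sets are saturated. So they contain $\nu$, which is now the value of both the unit and the divergent term. A pair of elements of $\mathcal N$ is in $\mathcal N$. By induction, every translated term evaluates into the set of its type.

By induction on $j$, $\mathsf{out}_j$ maps $X_j$ into the set of $\tau_j$, and $\mathsf{in}_j$ maps that set into $Y_j$. Hence $T_e\in X_k\Rightarrow\mathcal N$.

Since $a\in\mathcal X$, the term $T_ea$ converges. Also $a\nu$ evaluates into $X_k$, so $\mathsf{chk}\,\lambda h.T_e(ah)$ converges. We conclude by Lemma III.1. ∎

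*Proof of Corollary V.3.* (1) Suppose $T_ev{\Downarrow}$. Then $T_e:[M\multimap N]$ for some $M\in[\![v]\!]$. By soundness $\mathcal P(T_e)\cdot\overline M$ is defined, so $e\sqsubseteq\overline M\sqsubseteq\|v\|$.

Next, let $a$ be an approximant of $v$ with $e\sqsubseteq\mathcal P(a)$. Then $T_ea{\Downarrow}$ by Prop. V.2 and Lemma IV.2.3. So $T_ev$ is typable by Lemma III.2, and it converges.

If $e\sqsubseteq\|v\|$, such an approximant exists. By compactness, $e\sqsubseteq\overline M$ for some $M\in[\![v]\!]$, and we take $a$ of type $M$. The proof for $T_e\{\nu{\leftarrow}\Box\}$ is the same, using the continuity of $\pi_k$.

(2) The first two paragraphs of (1) show that every compact element below $\mathcal P(a)$ is below $\|v\|$. The converse inequality follows from Lemmas III.2 and IV.2.2. A normal $v$ is an approximant of itself.

(3) A normalizing $t$ has a right type, so $\alpha\sqsubseteq\|t\|$. Conversely, if $\alpha\sqsubseteq\|t\|$, the value of $t$ has an approximant $a$ with $\alpha\sqsubseteq\mathcal P(a)$. Since $a$ is normal, $\mathsf{chk}\,a\{\Box{\leftarrow}\nu\}$ converges. So $\mathsf{chk}\,a{\Downarrow}$ by Lemma IV.2.3. Thus $a$, and hence $t$, has a right type. ∎

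## Appendix D. Proofs of Section VI

*Proof of Lemma VI.1.* The equalities follow by downward induction on $j$. They use $(\pi_\infty x)\cdot z=\pi_\infty(x\cdot\pi_\infty z)$ and $\pi_\infty O=O$. These two facts also show that $(\pi_\infty x)\cdot O^q$ is defined exactly when $x\cdot O^q$ is.

In particular, $W_jz\sqsubseteq O$ for all $z$. Moreover, $W_jx$ acts in the same way on $z$ and on $\pi_\infty z\sqsubseteq O$.

Let $\mathrm{len}(x)=\sup\{q\mid x\cdot O^q\text{ is defined}\}$. By the last remark, $\mathrm{len}(W_jx)=0$ implies $W_jx=\bot$.

Suppose that $(W_jx)\cdot O^q$ is defined, with $q\ge1$. Then $j+q\le H$. After $q-1$ applications we have $W_{j+q-1}x'$ for some $x'\sqsubseteq x\cdot O^{q-1}$. The last application shows $\mathrm{len}(x)\ge q$. If $j\ge n$, it also requires $x'\cdot O^{d+1}$ to be defined, so $\mathrm{len}(x)\ge q+d$. Therefore
$$\mathrm{len}(W_jx)\le\min(H,\mathrm{len}(x)),\qquad\mathrm{len}(W_jx)\le\max(0,\mathrm{len}(x)-d)\ \text{ if }j\ge n .$$
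The innermost coercion with index $\ge n$ leaves a length of at most $H=(n+2)d$. The next $n+2$ such coercions bring it to $0$. ∎

*Proof of Lemma VI.2.* Let $Z_i=\{x\mid x\cdot\bot^i\text{ is defined}\}$, an upward closed set. For $0\le r\le m$ define
$$A_r^0=Z_{(m-r)d}\qquad\qquad A_r^{I+1}=\{x\mid x\cdot z\in A_r^I\text{ for all }z\in A_{m-r}^I\}.$$
All these sets contain $\top$ and $O$.

*Claim 1. If $p\le I$, then $U_p\alpha\in A_0^I$, and $\alpha\sqsubseteq U_px$ for all $x\in A_m^I$.*

We use induction on $p$. The case $p=0$ holds because $U_0$ is constantly $\top$. For the step, let $z\in A_m^{I-1}$. Then $\alpha\sqsubseteq U_pz$, so $(U_{p+1}\alpha)\cdot z=U_p\alpha\in A_0^{I-1}$. Now let $x\in A_m^I$. Then $x\cdot U_p\alpha\in A_m^{I-1}$, so
$$\alpha\sqsubseteq U_p(x\cdot U_p\alpha)=(U_{p+1}x)\cdot\alpha .$$
Hence $\alpha\sqsubseteq U_{p+1}x$.

*Claim 2. If $r<m$ and $j+I+md\le H$, then $W_j$ maps $A_r^I$ into $A_{r+1}^I$.*

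We use induction on $I$. For $I=0$, it suffices that $W_j$ maps $Z_{i+d}$ into $Z_i$ when $j+i\le H$. This follows by induction on $i$, since for $i\ge1$ the look-ahead of length $d+1$ succeeds.

For the step, let $x\in A_r^{I+1}$ and $z\in A_{m-r-1}^I$. The look-ahead succeeds, because $x\cdot O^{I+1}\in Z_{(m-r)d}$. By induction $W_{j+1}z\in A_{m-r}^I$. So $x\cdot W_{j+1}z\in A_r^I$, and $W_{j+1}$ sends it into $A_{r+1}^I$.

To conclude, take $I=K$. For $j<n$ we have $j+K+md\le(n+2)d=H$. The element $U_q\alpha$ lies in $A_0^K$, and the $m$ coercions carry it into $A_m^K$. Claim 1 then gives the result. ∎

*Proof of Lemma VI.3.* We use two judgments on stamped terms: $s:l$ ("$s$ has level $l$") and $s\rhd j$ ("$s$ fits at depth $j$"). Variables are declared with a level. The rules are:

- a variable has its declared level, $\nu_i:i$, and $\Box:0$;
- if $s\rhd j$, then $\langle j\rangle s:j$ and $\mathsf{chk}_j\,s:0$;
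- if $s:l$ with $l\le B$, and $s'\rhd l+1$, then $ss':l+1$;
- if $j\le B$, and $s\rhd j+1$ with $x:j+1$, then $\lambda x.s\rhd j$;
- if $s':l$, then $s[x{\leftarrow}s']$ has every judgment that $s$ has with $x:l$;
- *(shift)* if $s:l$ and $|l-j|\le B$, then $s\rhd j$.

*The initial term fits.* Let $g$ be a normal form whose free variables have levels $\le l$. Let $j\le l$ and $l+|g|\le B$. We claim that $g\rhd j$, and that $g:l'$ for some $l'\le l+|g|$ if $g$ is inert.

This follows by induction on $g$. For the body of an abstraction, use the bound $l+1$. For the argument of $if$, use $l+|i|+1$. For the body of $f[x{\leftarrow}i]$, use $l+|i|$. An inert term fits by a shift, since its level and $j$ both lie in $[0,B]$.

So $b\rhd0$ and $\langle0\rangle b:0$. Substituting a term of level $l$ for a variable of level $l$ preserves judgments. Hence the initial term fits at $0$.

*Judgments are preserved.* In a derivation for a stack $\langle j_1\rangle\cdots\langle j_m\rangle$ with $m\ge1$, consecutive labels differ by at most $B$. If the stack surrounds an abstraction, then $j_m\le B$. If it surrounds $\nu_i$, then $|j_m-i|\le B$.

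Consider a call with $m\ge1$. Its argument $w$ fits at $j_1+1$. For the third rule the argument is $\nu_{i+1}$, which fits because $|i-j_1|\le B$. Since differences of labels are unchanged, $\sigma^-w:j_m+1$. The term under $\sigma^+$ in the reduct then fits at $j_m+1$. This holds by substitution for an abstraction, and by two shifts for $\nu_i$. Adding $\sigma^+$ gives level $j_1+1$. This is the level of the application in the first two rules, and it fits at $i+1$ in the third.

If $m=0$, the call is $\nu_iw$ with $w\rhd i+1$, or $\mathsf{chk}_i\,\lambda x.s$ with $\lambda x.s\rhd i$. There is no other case, because a bare abstraction has no level. Both cases are immediate, and so are leaves and substitution steps.

*Conclusion.* List the labels of a call as $j_1,\dots,j_m$ for the first rule, as $j_1,\dots,j_m,i$ for the second, and as $j_m,\dots,j_1,i$ for the third. The list starts at a number $\le B$, and consecutive entries differ by at most $B$. If it reaches $\ell$, it must first visit each of the $n+3$ intervals $[n+pB,\,n+(p+1)B)$, for $0\le p\le n+2$. These earlier entries are labels of stamps. ∎

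*Interpreting Stamped Terms.* Fix $n,d,K,o$. For labels $i\le K$, read:

- $\langle j\rangle$ as $W_j$, $\ \nu_i$ as $U_{K-i}\alpha$, and $\Box$ as $o$;
- $\mathsf{chk}_i\,x$ as $U_K\alpha$ if $\alpha\sqsubseteq U_{K-i}x$, and as undefined otherwise.

The initial term of the stamped run denotes $\mathcal P^K_o(c)\cdot W^{n,d}\mathcal P^K_o(b)$. For $i<K$, unfolding $U_{K-i}$ and using Prop. IV.1.4 gives
$$\nu_i\cdot x=\nu_{i+1}[y{\leftarrow}\mathsf{chk}_{i+1}\,x]\qquad\qquad\mathsf{chk}_i\,x=\mathsf{chk}_{i+1}(x\cdot\nu_{i+1}).$$
Also $(W_jx)\cdot z$ is either undefined or equal to $W_{j+1}(x\cdot W_{j+1}z)$, and the two agree if $j<n$. So, as long as all labels are below $K$:

- (†) a step from a term with a defined interpretation preserves that interpretation;
- (‡) a call whose stamps are all below $n$ has the same interpretation, defined or not, as its reduct.

*Proof of Theorem VI.4.* Let $\ell$ be as in Lemma VI.3. It does not depend on $K$ or $d$. Choose $K>\ell$ and a $d$ given by the hypothesis.

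Suppose that some call has a label $\ge\ell$, and take the first one. Up to that point all labels are $\le\ell$. By (†), the current term has a defined interpretation. By Lemmas VI.3 and VI.1, the called value denotes $\bot$. So the call is undefined; for $\mathsf{chk}_i$ this uses $U_{K-i}\bot=\bot$. Evaluation contexts are strict, so this is a contradiction. Thus all calls have labels $<\ell$, and all labels of the run are $\le\ell$.

Now translate the run into the checking calculus. Replace $\Box$ and every $\nu_i$ by $\nu$, and drop the labels of $\mathsf{chk}$. Translate a stamped value $\langle j\rangle v$ to $\lambda z.r_{\ell-j}(v(r_{\ell-j}z))$, which is the value of $r_{\ell+1-j}v$. Translate any other $\langle j\rangle s$ to $r_{\ell+1-j}s$. Stamps surround only closed terms, so the translation commutes with substitution. The translated initial term converges, by Lemma III.3.

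A call is simulated by one or more steps, which unfold the coercions of its stack. A substitution step is simulated by itself. A leaf becomes a check in evaluation position inside a convergent term, so it evaluates to $\nu$ in one or more steps. In each case, further $\beta$-steps turn the coercions of newly created values into abstractions. Hence the stamped run is finite, and so is the evaluation of $cb$.

If $o=\bot$, a stack around $\Box$ denotes $\bot$, so stuck terms are undefined. By (†), the run ends in a value. ∎

*Proof of Theorem VI.5.* The stamped run is finite and ends in a value. Take $n$ larger than all its labels and all its stack lengths. Let $n<K\le d$.

Substitution steps leave the interpretation unchanged. So do calls, by (‡). So do leaves, because their checks succeed by Lemma VI.2. The final value has a defined interpretation. Hence so does the initial term. ∎

## Appendix E. Proofs of Section VII

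*Proof of Theorem VII.1.* If $t$ or $u$ has no type, both sides are undefined. Otherwise, by Lemma III.1, we may assume that both are abstractions. Fix $e\in D_k$ with $k\ge1$. We show that $e\sqsubseteq\|tu\|$ if and only if (a) and (b) hold for $x=\|t\|$ and $y=\|u\|$. The theorem then follows because $P$ is algebraic.

Given approximants $a$ of $t$ and $b$ of $u$, let $c$ be the normal form of $\lambda h.T_e(ah)$. It exists by Prop. V.2.2. For $d>k$ put $K=d-k+1$, so that $2\le K\le d$. Neither $a$ nor $b$ contains $\nu$. So Prop. V.2.1 gives
$$\mathcal P^K_\bot(c)\cdot W^{n,d}\mathcal P^K_\bot(b)\text{ is defined}\iff e\sqsubseteq U_d\big(\mathcal P(a)\cdot W^{n,d}\mathcal P(b)\big).\tag{1}$$

*From $\|tu\|$ to $\bullet$.* Let $e\sqsubseteq\|tu\|$. Then $e\sqsubseteq\overline N$, for some $M,N$ with $t:[M\multimap N]$ and $u:M$. This gives (a).

By Cor. V.3.1, $T_e(tu)$ converges, so it has a derivation. Choose $a$ and $b$ with the types that this derivation gives to $t$ and $u$. Then $cb$ is typable, so it converges. Thm. VI.5 gives an $n$ for which the left side of (1) holds for all large $d$. By Cor. V.3.2, $\mathcal P(a)\sqsubseteq\|t\|$ and $\mathcal P(b)\sqsubseteq\|u\|$. This gives (b).

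*From $\bullet$ to $\|tu\|$.* Assume (a) and (b). By (a) and continuity, $e\sqsubseteq\overline M\cdot\overline{M'}$ for some $M\in[\![t]\!]$ and $M'\in[\![u]\!]$. Choose approximants $a$ and $b$ of these types. Then $e\sqsubseteq\mathcal P(a)\cdot\mathcal P(b)$, so $\mathcal P(cb)$ is defined.

The approximants $a$ and $b$ are now fixed, whereas (b) may use larger and larger parts of $t$ and $u$. We cover those parts by reading holes as $\top$. Replacing an abstraction by $\top$ can only increase an interpretation, so
$$\|t\|\sqsubseteq\mathcal P(t)\sqsubseteq\mathcal P^K_\top(a)\qquad\qquad\|u\|\sqsubseteq\mathcal P(u)\sqsubseteq\mathcal P^K_\top(b).$$
By (b) and Prop. V.2.1, there is an $n$ such that $\mathcal P^K_\bot(T_e)\cdot(\|t\|\cdot W^{n,d}\|u\|)$ is defined for all large $d$. By monotonicity, so is $\mathcal P^K_\top(c)\cdot W^{n,d}\mathcal P^K_\top(b)$.

By Thm. VI.4 with $o=\top$, the evaluation of $cb$ is finite. Since $\mathcal P(cb)$ is defined, Lemma IV.2.3 gives $cb{\Downarrow}$. Hence $T_e(ab)$ is typable, and so is $T_e(tu)$. By Lemma III.1 and Cor. V.3.1, $e\sqsubseteq\|tu\|$. ∎

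*Proof of Theorem VII.2.*

1)⇒2) Let $e\sqsubseteq\|\hat t\|$ be compact. Obtain $T'$ from $T_e$ by replacing $\Box$ with $\lambda z.\delta\delta$, whose only type is $\mathbf 0$, and read $\nu$ as a free variable. Let $v$ be a closed pure abstraction. By Lemma III.1, the VSC term $\mathsf I[z{\leftarrow}T'v]$ is normalizing exactly when $T_ev{\Downarrow}$. By Cor. V.3.1, this means $e\sqsubseteq\|v\|$. It holds for $v=\hat t$, and therefore for $v=\hat u$.

2)⇒1) Let $F$ be a closed abstraction such that $F\hat t$ is normalizing. By adequacy and composition,
$$\alpha\sqsubseteq\|F\hat t\|=\|F\|\bullet\|\hat t\|\sqsubseteq\|F\|\bullet\|\hat u\|=\|F\hat u\| .$$
So $F\hat u$ is normalizing. We conclude by Lemma II.2.

2)⇔3) Each $\overline M$ is compact, and the supremum defining $\|\hat u\|$ is directed. ∎

*Proof of Theorem VII.3.* A closed term $s$ converges weakly exactly when $\mathsf I[z{\leftarrow}s]$ is normalizing. This gives the first claim.

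Now let $t\precsim_wu$, and let $b$ be the normal form of $\hat u$. We first show $\pi_\infty\|\hat t\|\sqsubseteq\pi_\infty\|\hat u\|$. Let $e\sqsubseteq\pi_\infty\|\hat t\|$ be compact. For some $k$ we have $e\in D_k$ and $e\sqsubseteq\pi_k\|\hat t\|$. Then $T_e\{\nu{\leftarrow}\Box\}\,\hat t$ converges. Replacing $\Box$ by $\lambda z.\delta\delta$ turns this test into a closed pure context. So $\hat u$ passes it too, and $e\sqsubseteq\pi_k\|\hat u\|$.

By Lemma VI.1, it follows that
$$W^{n,d}\|\hat t\|\sqsubseteq W^{n,d}\|\hat u\|\sqsubseteq W^{n,d}\mathcal P(b)\qquad\text{for all }n,d.\tag{2}$$

Let $F$ be a closed abstraction such that $F\hat t$ is normalizing. Then $(\lambda h.\nu(Fh))\hat t$ is typable. So $ca{\Downarrow}$ for some approximants $c$ of $\lambda h.\nu(Fh)$ and $a$ of $\hat t$. By Thm. VI.5, there is an $n$ such that $\mathcal P^K_\bot(c)\cdot W^{n,d}\mathcal P(a)$ is defined whenever $n<K\le d$.

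By (2) and Cor. V.3.2, the same holds with $b$ in place of $a$. Thm. VI.4 with $o=\bot$ gives $cb{\Downarrow}$. Hence $\nu(F\hat u)$ is typable. So $F\hat u$ has a right type and is normalizing. We conclude by Lemma II.2. ∎
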